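\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sph}{{\mathbb S}^2}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A boundary crossing a trapped set]
{A short proof of the bifurcation of local energy decay as a boundary
crosses a trapped set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a family of warped products, Datchev, Metcalfe, Shapiro, and
Tohaneanu showed that moving a Dirichlet boundary across the trapped
set turns lossless local energy decay into decay that is at best
logarithmic. We give short, self-contained proofs of both halves of
this result. In the nontrapping case we divide by a harmonic function,
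after which a multiplier with no lower order term gives the full
estimate. In the trapping case we pair the solution with an
eigenfunction of the well and obtain an almost conserved quantity.
\end{abstract}

\maketitle

\section{Introduction}

We revisit an example of Datchev, Metcalfe, Shapiro, and Tohaneanu
\cite{DMST} in which an arbitrarily small displacement of a boundary
destroys almost all local energy decay. Their result consists of the
three theorems below. Our purpose is to give simpler proofs of all
three.

Integrated local energy estimates on Minkowski space go back to
Morawetz \cite{Mora}; see \cite{MST} for the general nontrapping theory.
A trapped ray forces a loss in these estimates \cite{Ralston, Sbierski}.
Under stable trapping, the logarithmic rate of Burq \cite{Burq} is
typically the best possible. This is usually shown by constructing
exponentially accurate quasimodes, as in \cite{HS, Keir}. See also
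\cite{Ralston2, DJ} for analyses of stable trapping in radial media by
ordinary differential equation methods.

The geometry comes from \cite{CW, BCMP}. Fix an integer $m\ge1$ and a
real number $x_0$, and give $M=(x_0,\infty)\times\Sph$ the metric
\[
dx^2+a(x)^2g_{\Sph},\qquad a(x)=(1+x^{2m})^{1/2m}.
\]
The volume form is $dV=a^2\,dx\,d\omega$. The function $a$ has its
minimum $a(0)=1$ at the trapped sphere $x=0$. With
$\la x\ra=(1+x^2)^{1/2}$, we have
\begin{equation}\label{a}
\max(1,|x|)\le a\le\la x\ra,\qquad a'=(x/a)^{2m-1},\qquad
a''=(2m-1)x^{2m-2}a^{1-4m}\ge0.
\end{equation}
Let $\Delta_\g=a^{-2}\partial_x a^2\partial_x+a^{-2}\Delta_\omega$,
where the subscript $\omega$ refers to the unit sphere. We study the
Dirichlet problem
\begin{equation}\label{bvp}
-u_{tt}+\Delta_\g u=F\ \text{ on }\R_+\times M,\qquad
u|_{x=x_0}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1).
\end{equation}
The data lie in $H=\dot H^1_0(M)\oplus L^2(M)$, where $\dot H^1_0(M)$ is
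the completion of $C_c^\infty(M)$ in the norm $\|\nabla_\g u\|_{L^2}$.
The energy and the local energy are
\[
E[u](t)=\frac12\int_M|\partial u|^2\,dV,\qquad
E_R[u](t)=\frac12\int_{M\cap\{x\le R\}}|\partial u|^2\,dV,
\]
where $|\partial u|^2=|u_t|^2+|u_x|^2+a^{-2}|\nabla_\omega u|^2$. With
$A_j=M\cap\{2^j\le\la x\ra<2^{j+1}\}$ and the measure $dV\,dt$, set
\begin{gather*}
\|u\|_{LE^1[0,T]}=\sup_{j\ge0}2^{-j/2}
\|(\partial u,\la x\ra^{-1}u)\|_{L^2([0,T]\times A_j)},\\
\|F\|_{LE^*[0,T]}=\sum_{j\ge0}2^{j/2}\|F\|_{L^2([0,T]\times A_j)}.
\end{gather*}
The time interval is omitted when it is $[0,\infty)$. Constants may
depend on $m$ and $x_0$, and on $R$ and $k$ where these appear.

When $x_0>0$ the trapped sphere lies outside of $M$, and there is no
loss.

\begin{theorem}[\cite{DMST}]\label{PositiveThm}
For $x_0>0$, every solution of \eqref{bvp} obeys
\begin{equation}\label{LE}
\|u\|_{LE^1}^2+\sup_{t\ge0}E[u](t)\lesssim
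E[u](0)+\|F\|^2_{L^1_tL^2(M)+LE^*}.
\end{equation}
\end{theorem}

The only earlier proofs of these theorems that we know are those of
\cite{DMST}. There, \eqref{LE} is obtained from an interior multiplier
estimate, an exterior one taken from \cite{BCMP}, and a Hardy
inequality. Each of the two multipliers has a zeroth order part whose
Laplacian has to be computed and estimated. We instead divide $u$ by the
radial harmonic function that vanishes at infinity. This is the
classical ground state substitution, and on Minkowski space it is just
$u\mapsto ru$. The resulting equation has no potential, and the point is
that \emph{convexity of $a$ gives its first order term a good sign}. A
multiplier $f(x)\partial_x$ then yields the sharp weights on all of $M$
at once. Our $f$ is the weight $r/(r+\rho)$ of \cite{St, MS}, with
$r=a(x)$.

When $x_0<0$, rays are confined between the boundary and $x=0$. To allow
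for a loss of $k$ derivatives, put
\[
B(u_0,u_1)=(iu_1,i\Delta_\g u_0),\qquad
\|U\|_{D(B^k)}=\|U\|_H+\|B^kU\|_H.
\]
Let $\mathcal D_R$ be the set of nonzero pairs $(u_0,u_1)$ with both
entries in $C_c^\infty((x_0,R)\times\Sph)$.

\begin{theorem}[\cite{DMST}]\label{NegativeThm}
For $x_0<0<R$ and $k\in\N$, the solutions of \eqref{bvp} with
$F\equiv0$ satisfy
\[
\liminf_{t\to\infty}\Bigl(\log^k(t)\sup_{(u_0,u_1)\in\mathcal D_R}
\frac{E_R^{1/2}[u](t)}{\|(u_0,u_1)\|_{D(B^k)}}\Bigr)>0.
\]
\end{theorem}

The integrated estimate fails as well, however many derivatives are
given up.

\begin{theorem}[\cite{DMST}]\label{NegativeLEThm}
For $x_0<0<R$, $k\in\N$, and $A>0$, there are $T>0$ and
$(u_0,u_1)\in\mathcal D_R$ for which the solution of \eqref{bvp} with
$F\equiv0$ has
\[
\|u\|_{LE^1[0,T]}>A\|(u_0,u_1)\|_{D(B^k)}.
\]
\end{theorem}

The statements in \cite{DMST} have $\limsup$ in place of $\liminf$ and
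allow the support of the data to meet the boundary, so they follow from
the ones above.

As in \cite{DMST}, and \cite{HS} before it, we separate variables and
take a Dirichlet eigenfunction $\psi$ of the well, here $(x_0,0)$. In
\cite{DMST}, $\psi$ is cut off and shown to be a quasimode in every
Sobolev norm, by an Agmon estimate, commutator and elliptic estimates,
and an induction. We use $\psi$ as a test function, with no cutoff. The
only error is then a boundary term proportional to the number
$\psi'(0)$, which is exponentially small by a Sturm-type comparison.
This is a dual form of the quasimode argument. Measuring tunneling by
such a boundary term is an old idea in quantum mechanics; compare
\cite{Bardeen}. The gain here is that the data need not be an accurate
quasimode. They need only overlap with $\psi$, so a crude mollification
of $\psi$ will do, and the bounds in $D(B^k)$ are immediate.

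Besides calculus, the proofs use only the standard existence,
uniqueness, regularity, and finite propagation speed for \eqref{bvp},
and the variational characterization and positivity of the first
Dirichlet eigenfunction on an interval.

\section{Proof of Theorem~\ref{PositiveThm}: Division by a harmonic
function}

By linearity and density, we may take $u_0,u_1\in C_c^\infty(M)$ and
$F=F_1+F_2$ with $F_1,F_2\in C_c^\infty((0,\infty)\times M)$, all real,
and replace the norm of $F$ in \eqref{LE} by
\[
K=\|F_1\|_{L^1_tL^2(M)}+\|F_2\|_{LE^*}.
\]
Fix $T>0$; no constant will depend on it. For $0\le t\le T$, the
solution is smooth up to the boundary and vanishes for large $x$. In
this section, integrals over subsets of $M$ are taken with respect to
$dx\,d\omega$, not $dV$.

Define
\[
h(x)=\int_x^\infty\frac{dy}{a(y)^2},\qquad b=ah,\qquad w=\frac uh.
\]
By \eqref{a}, $a'$ is increasing and $0<a'\le1$ on $[x_0,\infty)$. Hence
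\[
a'(x)h(x)\le\int_x^\infty\frac{a'(y)}{a(y)^2}\,dy=\frac1{a(x)}\le h(x).
\]
Since $b'=a'h-1/a$, this shows that
\begin{equation}\label{b}
b'\le0,\qquad 1\le b\le 1/a'(x_0).
\end{equation}
Because $\Delta_\g h=0$ and $a'/a+h'/h=b'/b$, the problem \eqref{bvp}
becomes
\begin{equation}\label{weq}
w_{tt}-w_{xx}-\frac{2b'}{b}w_x-a^{-2}\Delta_\omega w=-\frac{aF}{b},
\qquad w|_{x=x_0}=0.
\end{equation}

The energy is easily expressed in terms of $w$. We have
\begin{equation}\label{uw}
au=bw,\qquad au_x=bw_x-w/a,
\end{equation}
so $a^2u_x^2=b^2w_x^2-(hw^2)_x$, and therefore
$2E[u]=\int_Mb^2|\partial w|^2$. As
$\frac d{dt}E[u]=-\int_M aF\,bw_t$, we get from \eqref{b} that
\begin{equation}\label{energy}
\int_M|\partial w(t)|^2\approx E[u](t)\lesssim E[u](0)+J,\qquad
J:=\int_0^T\!\!\int_M|aF|\,|\partial w|\,dt,
\end{equation}
for $0\le t\le T$.

Now multiply \eqref{weq} by $2f(x)w_x$ and integrate by parts. Since
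$w_t$ and $\nabla_\omega w$ vanish at $x=x_0$, the result is
\begin{multline}\label{ibp}
\int_0^T\!\!\int_M\Bigl[f'w_t^2+\Bigl(f'-\frac{4fb'}{b}\Bigr)w_x^2
-\Bigl(\frac f{a^2}\Bigr)'|\nabla_\omega w|^2\Bigr]dt
+\int_0^T\!\!\int_{\Sph}fw_x^2\big|_{x=x_0}\,d\omega\,dt\\
=-2\int_Mfw_tw_x\,\Big|_{t=0}^{t=T}
-2\int_0^T\!\!\int_M\frac fb\,aF\,w_x\,dt.
\end{multline}
Take $f=a/(a+\rho)$ with $\rho\ge1$. Then $0<f<1$, so by \eqref{energy}
the right side is $\lesssim E[u](0)+J$, uniformly in $\rho$. Also,
\[
-a^2\Bigl(\frac f{a^2}\Bigr)'=\frac{(2a+\rho)a'}{(a+\rho)^2}
\ge\frac{\rho a'}{(a+\rho)^2}=f'>0.
\]
Together with $b'\le0$, this shows that the left side of \eqref{ibp} is
at least $\int_0^T\!\int_Mf'|\partial w|^2\,dt$. On
$\Omega_\rho=M\cap\{x\le2\rho\}$ we have $a\le3\rho$, and so
$f'\ge a'(x_0)/(16\rho)$. Consequently
\[
N^2:=\sup_{0\le t\le T}\int_M|\partial w|^2
+\sup_{\rho\ge1}\frac1\rho\int_0^T\!\!\int_{\Omega_\rho}|\partial w|^2\,dt
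\lesssim E[u](0)+J.
\]
The $L^2(dx\,d\omega)$ norm of $aF$ is the $L^2(dV)$ norm of $F$, and
$A_j\subset\Omega_{2^j}$. Thus $J\le KN$ by the Cauchy--Schwarz
inequality. Since $N$ is finite, we conclude that
$N^2\lesssim E[u](0)+K^2$.

It remains to return to $u$. By \eqref{uw}, \eqref{b}, and
$a\approx\la x\ra$, we have for $\rho=2^j$
\[
\int_{A_j}a^2\bigl(|\partial u|^2+\la x\ra^{-2}u^2\bigr)
\lesssim\int_{\Omega_\rho}\bigl(|\partial w|^2+\rho^{-2}w^2\bigr)
\le5\int_{\Omega_\rho}|\partial w|^2.
\]
The last step uses $w=\int_{x_0}^xw_x$ and the Cauchy--Schwarz
inequality on an interval of length at most $2\rho$. Hence
$\|u\|^2_{LE^1[0,T]}+\sup_{[0,T]}E[u]\lesssim N^2$, and letting
$T\to\infty$ gives \eqref{LE}. \qed

\section{Proof of Theorems~\ref{NegativeThm} and~\ref{NegativeLEThm}:
An almost conserved quantity}

Let $x_0<0<R$. Both theorems come from solutions of frequency $\ell$
that remain localized for a time exponential in $\ell$.

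\begin{proposition}\label{confined}
There are positive constants $c$ and $C_k$, $k\in\N$, with the following
property. For each sufficiently large integer $\ell$, there are data
$(0,u_1)\in\mathcal D_R$ such that
\begin{equation}\label{size}
\|(0,u_1)\|_{D(B^k)}\le C_k\ell^k\quad\text{for all }k\in\N,
\end{equation}
and such that the solution of \eqref{bvp} with $F\equiv0$ satisfies
\begin{equation}\label{lower}
E_R[u](t)\ge c\quad\text{for }0\le t\le e^{c\ell}.
\end{equation}
\end{proposition}

We first deduce the theorems. Given a large $t$, take
$\ell=\lceil c^{-1}\log t\rceil$. Then $t\le e^{c\ell}$, so
\[
\frac{E_R^{1/2}[u](t)}{\|(0,u_1)\|_{D(B^k)}}\gtrsim\ell^{-k}
\gtrsim\log^{-k}(t),
\]
which is Theorem~\ref{NegativeThm}. Next take $T=e^{c\ell}$. Finitely
many of the $A_j$ cover $M\cap\{x\le R\}$, and hence
\[
\|u\|_{LE^1[0,T]}\gtrsim\Bigl(\int_0^TE_R[u](t)\,dt\Bigr)^{1/2}
\gtrsim e^{c\ell/2}\ell^{-k}\|(0,u_1)\|_{D(B^k)}.
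\]
Theorem~\ref{NegativeLEThm} follows upon choosing $\ell$ large. \qed

\subsection{Proof of Proposition~\ref{confined}}
Let $Y$ be a real spherical harmonic of degree $\ell$, normalized in
$L^2(\Sph)$. For $v=v(x)$ we have $-\Delta_\g(a^{-1}vY)=a^{-1}(Pv)Y$,
where
\[
P=-\partial_x^2+V,\qquad
V=\frac{\ell(\ell+1)}{a^2}+\frac{a''}{a}\ge\frac{\ell^2}{a^2}.
\]
Let $\tau^2$, with $\tau>0$, be the lowest Dirichlet eigenvalue of $P$
on $I=(x_0,0)$. Let $\psi\ge0$ be the corresponding eigenfunction with
$\|\psi\|=1$. Here and below, unlabeled norms and inner products are
those of $L^2(dx)$, and $\psi'(0)$ is the derivative from the left.

\begin{lemma}\label{ground}
There is $\gamma>0$ such that, for all large $\ell$,
\[
\|\psi'\|\le\tau\le\ell,\qquad|\psi'(0)|\le e^{-\gamma\ell}.
\]
\end{lemma}

\begin{proof}
The bound $\|\psi'\|\le\tau$ holds because $V\ge0$. Recall that $a$
decreases strictly to $1$ on $[x_0,0]$. Inserting a fixed nonzero
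function from $C_c^\infty((x_0,x_0/2))$ into the Rayleigh quotient gives
$\tau^2\le\ell^2a(x_0/2)^{-2}+O(\ell)$. So, for large $\ell$, we have
$\tau\le\ell$ and
\[
V-\tau^2\ge\kappa^2\ell^2\quad\text{on }[x_0/4,0],
\]
where $\kappa>0$ is given by $2\kappa^2=a(x_0/4)^{-2}-a(x_0/2)^{-2}$. On
this interval, $z=\kappa\ell\psi-\psi'$ satisfies
\[
z'+\kappa\ell z=(\kappa^2\ell^2-V+\tau^2)\psi\le0,\qquad
z(0)=|\psi'(0)|.
\]
Thus $e^{\kappa\ell x}z$ is nonincreasing there, and
$z(x)\ge e^{\kappa\ell|x|}|\psi'(0)|$. Taking $L^2$ norms over
$[x_0/4,x_0/8]$ and using $\|z\|\le(\kappa+1)\ell$, we obtain
$|\psi'(0)|\lesssim\ell e^{-\kappa|x_0|\ell/8}$.
\end{proof}

To choose the data, extend $\psi$ by zero to an element of $H^1(\R)$.
Fix $0\le\eta\in C_c^\infty((0,1/2))$ with $\int\eta=1$, and set
\[
\phi(x)=\int\eta(s)\,\psi(x-s/\ell)\,ds,\qquad u_1=a^{-1}\phi Y.
\]
The translations are to the right, so $\phi\in C_c^\infty((x_0,R))$ for
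large $\ell$. Young's inequality and the bound
$\|\psi(\cdot-y)-\psi\|\le|y|\,\|\psi'\|$ give
\begin{equation}\label{phi}
\|\phi^{(n)}\|\le\ell^n\|\eta^{(n)}\|_{L^1}\quad(n\ge0),\qquad
\|\phi-\psi\|\le\frac{\|\psi'\|}{2\ell}\le\frac12.
\end{equation}
On $[x_0,R]$, the function $V$ and each of its derivatives are
$O(\ell^2)$, so the coefficient of $\partial_x^n$ in $P^k$ is
$O(\ell^{2k-n})$. Integrating by parts, we find for every $k\ge0$ that
\[
\|B^k(0,u_1)\|_H^2=\la(-\Delta_\g)^ku_1,u_1\ra_{L^2(M)}
=\la P^k\phi,\phi\ra\lesssim\ell^{2k}.
\]
This proves \eqref{size}.

The solution with these data is $u=a^{-1}v(t,x)Y$, where $v$ is the
smooth real solution of $v_{tt}+Pv=0$ on $x\ge x_0$ with $v(t,x_0)=0$
and data $(0,\phi)$. By conservation of energy,
\begin{equation}\label{ER}
2E_R[u](t)=\int_{x_0}^R\Bigl[v_t^2+a^2\bigl((v/a)_x\bigr)^2
+\frac{\ell(\ell+1)}{a^2}v^2\Bigr]dx\le\|\phi\|^2\le1.
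\end{equation}
Since $a\ge a(0)=1$, it follows that
$|v(t,0)|=\bigl|\int_I(v/a)_x\,dx\bigr|\le|x_0|^{1/2}$ for all $t$.

Now consider
\[
Q(t)=\int_I(v_t+i\tau v)\,\psi\,dx.
\]
As $v(t,x_0)=\psi(x_0)=\psi(0)=0$, two integrations by parts give
\[
\int_I(Pv)\psi\,dx=\tau^2\int_Iv\psi\,dx+\psi'(0)v(t,0),
\qquad\text{and so}\qquad
Q'=i\tau Q-\psi'(0)v(t,0).
\]
By Lemma~\ref{ground}, the derivative of $e^{-i\tau t}Q$ therefore has
modulus at most $|x_0|^{1/2}e^{-\gamma\ell}$. Moreover,
$Q(0)=\la\phi,\psi\ra\ge1/2$ by \eqref{phi}. Hence, for large $\ell$,
\[
|Q(t)|\ge\frac12-t\,|x_0|^{1/2}e^{-\gamma\ell}\ge\frac14,
\qquad0\le t\le e^{\gamma\ell/2}.
\]
On the other hand, since $v$ is real and $\tau\le\ell$, the
Cauchy--Schwarz inequality and \eqref{ER} show that
\[
|Q(t)|^2\le\int_I(v_t^2+\tau^2v^2)\,dx\le2a(x_0)^2E_R[u](t).
\]
These two bounds give \eqref{lower} with
$c=\min\bigl(\gamma/2,\,a(x_0)^{-2}/32\bigr)$. \qed

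\begin{thebibliography}{99}

\bibitem{Bardeen}
J.~Bardeen.
Tunnelling from a many-particle point of view.
\emph{Phys. Rev. Lett.}, 6:57--59, 1961.

\bibitem{BCMP}
R.~Booth, H.~Christianson, J.~Metcalfe, and J.~Perry.
Localized energy for wave equations with degenerate trapping.
\emph{Math. Res. Lett.}, 26, 2019. arXiv:1712.05853.

\bibitem{Burq}
N.~Burq.
D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le
probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel.
\emph{Acta Math.}, 180:1--29, 1998.

\bibitem{CW}
H.~Christianson and J.~Wunsch.
Local smoothing for the Schr\"odinger equation with a prescribed loss.
\emph{Amer. J. Math.}, 135:1601--1632, 2013.

\bibitem{DJ}
K.~Datchev and L.~Jin.
Exponential lower resolvent bounds far away from trapped sets.
\emph{J. Spectr. Theory}, 10:617--649, 2020.

\bibitem{DMST}
K.~Datchev, J.~Metcalfe, J.~Shapiro, and M.~Tohaneanu.
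On the interaction of metric trapping and a boundary.
\emph{Proc. Amer. Math. Soc.}, 149, 2021. arXiv:2008.05408.

\bibitem{HS}
G.~Holzegel and J.~Smulevici.
Quasimodes and a lower bound on the uniform energy decay rate for
Kerr--AdS spacetimes.
\emph{Anal. PDE}, 7:1057--1090, 2014.

\bibitem{Keir}
J.~Keir.
Slowly decaying waves on spherically symmetric spacetimes and
ultracompact neutron stars.
\emph{Classical Quantum Gravity}, 33:135009, 2016.

\bibitem{MS}
J.~Metcalfe and C.~D. Sogge.
Long-time existence of quasilinear wave equations exterior to
star-shaped obstacles via energy methods.
\emph{SIAM J. Math. Anal.}, 38:188--209, 2006.

\bibitem{MST}
J.~Metcalfe, J.~Sterbenz, and D.~Tataru.
Local energy decay for scalar fields on time dependent non-trapping
backgrounds.
\emph{Amer. J. Math.}, 142, 2020. arXiv:1703.08064.

\bibitem{Mora}
C.~S. Morawetz.
Time decay for the nonlinear Klein--Gordon equation.
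\emph{Proc. Roy. Soc. London Ser. A}, 306:291--296, 1968.

\bibitem{Ralston}
J.~V. Ralston.
Solutions of the wave equation with localized energy.
\emph{Comm. Pure Appl. Math.}, 22:807--823, 1969.

\bibitem{Ralston2}
J.~V. Ralston.
Trapped rays in spherically symmetric media and poles of the scattering
matrix.
\emph{Comm. Pure Appl. Math.}, 24:571--582, 1971.

\bibitem{Sbierski}
J.~Sbierski.
Characterisation of the energy of Gaussian beams on Lorentzian
manifolds: with applications to black hole spacetimes.
\emph{Anal. PDE}, 8:1379--1420, 2015.

\bibitem{St}
J.~Sterbenz.
Angular regularity and Strichartz estimates for the wave equation. With
an appendix by I.~Rodnianski.
\emph{Int. Math. Res. Not.}, 2005(4):187--231, 2005.

\end{thebibliography}

\end{document}
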